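\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.4in,top=1.2in,right=1.4in,bottom=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hur}{H_{\mathrm{nr}}}
\newcommand{\WW}{\mathbf W}
\newcommand{\II}{\mathbf I}
\newcommand{\Ib}{\bar{\mathbf I}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Witt groups and zero-cycles of cubic fourfolds]{Universal Witt groups and zero-cycles of cubic fourfolds}
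\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complex cubic fourfold has universally trivial Chow group of 0-cycles if and only if its Witt group is universally trivial, and if and only if Roitman's torsion theorem holds for its variety of lines over the function field of the cubic. Whether the very general cubic fourfold has these properties remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^5$ be a smooth cubic hypersurface over $\C$. For a field extension $F/\C$, write $A_0(X_F)$ for the Chow group of 0-cycles of degree 0 on $X_F$. One says that $A_0(X)$ is \textsl{universally trivial} if all these groups vanish. This is equivalent to an integral decomposition of the diagonal, and it is necessary for stable rationality. Auel, Colliot-Th\'el\`ene, and Parimala \cite[\S2]{ACTP} asked the following.

\begin{question}
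Is $A_0(X)$ universally trivial?
\end{question}

They showed that the third unramified cohomology group gives no obstruction when $X$ is very general among cubics containing a plane. Voisin extended this to all cubic fourfolds \cite{V15}. She then proved that a cohomological decomposition of the diagonal suffices, and that the answer is positive for special cubic fourfolds of discriminant not divisible by 4 \cite{V17}. Shen \cite{Shen} reformulated the Question in terms of 2-cycles on the square of the variety of lines.

Among hypersurfaces, cubics of dimension at least 4 are now the only undecided case. The very general member has no decomposition of the diagonal in degree at least 5, by Hotchkiss \cite{Hot}, and in degree 4, by B\"ohning, von Bothmer, Pirutka, and Zhang \cite{BBPZ}. The same holds for cubic threefolds, by Engel, de Gaay Fortman, and Schreieder \cite{EGFS}. The recent work on the irrationality of cubic fourfolds \cite{KKPY}, \cite{Gue} uses invariants that are not stable, and leaves the Question open.

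\medskip

The approach of \cite{ACTP} is to test $A_0(X)$ against a classical invariant, computed over all field extensions. The invariants tried so far always vanish. We show that several other classical invariants are \emph{complete}: each of them is nontrivial exactly when the answer to the Question is negative.

Let $W$ denote the Witt group of symmetric bilinear forms, and let $M$ be the variety of lines on $X$, a hyperk\"ahler fourfold. Suppose that $X$ contains a plane and that the associated quadric surface bundle over $\P^2$ has smooth discriminant. We then write $S\to\P^2$ for the discriminant double cover, a K3 surface, and $N\to S$ for the smooth conic bundle of lines in the fibers. Its Brauer class is the Clifford invariant of $X$.

\begin{theoremintro}\label{thm:main}
Let $X$ be a smooth cubic fourfold over $\C$, with function field $L$. The following are equivalent:
\begin{enumerate}
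\item\label{a} The group $A_0(X)$ is universally trivial.
\item\label{b} The map $W(F)\to W(X_F)$ is an isomorphism for every field extension $F/\C$.
\item\label{c} The group $W(X_L)$ injects into the Witt group of the function field of $X_L$.
\item\label{d} The Grothendieck group $K_0(X_L)$ is torsionfree.
\item\label{e} The Chow group $\CH_0(M_L)$ is torsionfree.
\end{enumerate}
If $X$ contains a plane as above, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{5}
\item\label{f} The map $\CH_0(N_L)\to\CH_0(S_L)$ is injective.
\end{enumerate}
\end{theoremintro}

With $\C$ in place of $L$, condition (\ref{e}) is Roitman's theorem \cite{Roi}. The comparison with Witt groups holds one field at a time, and the cubic need not be defined over $\C$.

\begin{theoremintro}\label{thm:witt}
Let $X$ be a smooth cubic fourfold containing a line over a field $F$ of characteristic zero.
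\begin{enumerate}
\item There is a natural surjection
$$\ker\bigl(W(X)\to W(F(X))\bigr)\longrightarrow A_0(X).$$
\item If $F$ has finite $2$-cohomological dimension and $A_0(X_E)=0$ for all finite extensions $E/F$, then this kernel is zero.
\end{enumerate}
\end{theoremintro}

These results fall short of answering the Question. We do not know whether the conditions of Theorem~\ref{thm:main} hold for the very general cubic fourfold, or for the very general one containing a plane, and we decide no new case of (\ref{a}).

In \S\ref{sec:cycles}, we collect what is needed about cycles on $X$ over field extensions. In \S\ref{sec:witt}, we prove Theorem~\ref{thm:witt}. The method of detecting generically trivial Witt classes by Chow groups modulo a Steenrod operation is due to Pardon and Totaro \cite{Tot}; we combine it with Shen's theorem on 1-cycles. In \S\ref{sec:K0}, we show that a decomposition of the diagonal in $K_0$ gives one in the Chow group, although the comparison of the two theories loses a factor of $3!$ in general. A passage of this kind, for threefolds with $K$-motive of unit type, is due to Gorchinskiy \cite{Gor}. In \S\ref{sec:lines}, we recover the class of a point in $K_0$ from the lines through it. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

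\section{Chow groups of cubic fourfolds}\label{sec:cycles}

\subsection{Points and lines}
Let $X$ be a smooth cubic fourfold over a field $F$ of characteristic zero, with hyperplane class $h$. Assume that $X$ contains an $F$-line $\ell_0$, and fix $o\in\ell_0(F)$. By \cite[Prop.~2.1]{ACTP}, the group $A_0(X_E)$ is killed by 2 for every extension $E/F$.

\begin{lemma}\label{lem:line}
Let $\ell\subset X_E$ be a line defined over an extension $E/F$. Every 0-cycle of degree $d$ on $\ell$ is rationally equivalent to $d\cdot o$ on $X_E$.
\end{lemma}
\begin{proof}
It suffices to treat a point $x\in\ell(E)$. Let $i$ be the inclusion of $X_E$ in $\P^5_E$. Then $i^*i_*[\ell]=3h\cdot[\ell]=3x$, and likewise $i^*i_*[\ell_0]=3o$. Since $i_*[\ell]=i_*[\ell_0]$, the class $x-o$ is killed by 3. It is also killed by 2.
\end{proof}

\begin{theorem}[{Shen \cite[Thm.~4.1]{Shen}}]\label{thm:shen}
For $X$ as above, with variety of lines $M$, the universal line induces a surjection $\CH_0(M)\to\CH_1(X)$.
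\end{theorem}

\subsection{Complex cubic fourfolds}
Now let $X$ be a smooth cubic fourfold over $\C$. Its integral cohomology is torsionfree and vanishes in odd degrees. Put $L=\C(X)$, let $\xi\in X(L)$ be the generic point, and set
$$\delta=\xi-o\in A_0(X_L).$$
By \cite[Lemma~1.3]{ACTP} and its proof, $A_0(X)$ is universally trivial if and only if $\delta=0$, if and only if
\begin{equation}\label{eq:dec}
\Delta_X=X\times o+Z\quad\text{in }\CH^4(X\times X)
\end{equation}
with $Z$ supported on $D\times X$ for a proper closed subset $D\subset X$.

\begin{theorem}[Voisin]\label{thm:voisin}
Let $X$ be a smooth complex cubic fourfold.
\begin{enumerate}
\item Every integral Hodge class on $X$ is algebraic \cite[Thm.~18]{V07}.
\item If an equality of the form \eqref{eq:dec} holds in $H^8(X\times X,\Z)$, then $A_0(X)$ is universally trivial \cite[Thm.~1.1]{V17}.
\end{enumerate}
\end{theorem}

The next two lemmas are standard consequences of the Merkurjev--Suslin theorem.

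\begin{lemma}\label{lem:kunneth}
For every smooth projective complex variety $Y$ and every $i\le2$, the group $\CH^i(Y\times X)$ is generated by products of cycles on $Y$ and on $X$.
\end{lemma}
\begin{proof}
We first show that $\CH^i(X)\to\CH^i(X_E)$ is onto for $i\le 2$ and $E/\C$ finitely generated. This is clear for $i\le1$. For a prime $p$, there is an exact sequence
$$0\to H^1(X_E,\mathcal K_2)/p\to NH^3(X_E,\mu_p^{\otimes2})\to\CH^2(X_E)[p]\to0,$$
where $NH^3$ is the kernel of restriction to the generic point, see \cite[\S3]{CT}. The K\"unneth formula gives
$$H^3(X_E,\mu_p^{\otimes 2})=H^3(E,\mu_p^{\otimes 2})\oplus h\cup H^1(E,\mu_p).$$
As $X$ has a rational point, $NH^3$ is the second summand. This summand comes from $h\otimes E^\times\to H^1(X_E,\mathcal K_2)$. Hence $\CH^2(X_E)$ is torsionfree.

Given $z\in\CH^2(X_E)$, spread it out and specialize it to a class $z_0\in\CH^2(X)$. Then $z-z_0$ is homologically trivial over $\overline E$. Since $X$ is rationally connected with $H^3(X,\Q)=0$, this class is torsion by \cite[Thm.~1]{BS}. Hence it is zero.

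Now let $V\subset Y\times X$ be integral of codimension $i\le 2$, with image $Y'\subset Y$. The generic fiber of $V\to Y'$ is rationally equivalent to a constant cycle $\gamma$. Thus $V-Y'\times\gamma$ is rationally equivalent to a cycle whose components have images of smaller dimension in $Y$. We conclude by induction on $\dim Y'$.
\end{proof}

\begin{lemma}\label{lem:constant}
Assume that $A_0(X)$ is universally trivial. Then $\CH^*(X)$ is torsionfree, and $\CH^*(V)\to\CH^*(V_L)$ is an isomorphism for every smooth projective complex variety $V$.
\end{lemma}
\begin{proof}
The map is injective by specialization. A class on $V_L$ is the generic fiber of a cycle $\Gamma$ on $X\times V$. Composing $\Gamma$ with \eqref{eq:dec} shows that it differs from $X\times\Gamma_o$ by a cycle supported on $D\times V$. This gives surjectivity.

The groups $\CH^i(X)$ are infinite cyclic for $i=0,1,4$, and the case $i=2$ was treated above. Write $Z=(j\times1)_*Z'$, with $j:Y\to X$ a morphism from a smooth projective threefold, possibly disconnected. Let $z\in\CH^3(X)$ be torsion. Then $z=j_*Z'^*z$. Bloch's cycle map on torsion cycles commutes with correspondences and is injective in codimension 2, see \cite[\S4]{CT}. It vanishes on $z$, because $H^5(X,\Q/\Z)=0$. Hence $Z'^*z=0$ in $\CH^2(Y)$, and $z=0$.
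\end{proof}

\section{Witt groups}\label{sec:witt}

Let $X$ be a smooth integral fourfold over a field $F$ of characteristic zero. The Gersten--Witt complex of $X$ has in degree $i$ the sum, over the points $x$ of codimension $i$, of the Witt groups of the fields $F(x)$, twisted by the determinants of the normal spaces. Write $H^i(X,\WW)$ for its cohomology.

The powers $I^{j-i}(F(x))$ of the fundamental ideals form a subcomplex, where $I^m=W$ for $m\le0$. Write $H^i(X,\II^j)$ for its cohomology, and $H^i(X,\Ib^j)$ for that of its quotient by the next subcomplex. By the Milnor conjecture \cite{OVV}, this quotient is the Gersten complex of $K^M_j/2$. In particular, $H^j(X,\Ib^j)=\CH^j(X)/2$. We refer to \cite{Fas} for these complexes, and use two further facts.

\begin{theorem}[{Balmer--Walter \cite[\S10]{BW}}]\label{thm:BW}
For a smooth integral fourfold $X$, the kernel of $W(X)\to W(F(X))$ is isomorphic to $H^4(X,\WW)$.
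\end{theorem}

\begin{theorem}[{Totaro \cite[Thm.~1.1]{Tot}}]\label{thm:totaro}
The composite
$$\CH^j(X)/2\xrightarrow{\ \partial\ }H^{j+1}(X,\II^{j+1})\longrightarrow\CH^{j+1}(X)/2,$$
where $\partial$ is the connecting homomorphism, is the Steenrod operation $S^1$.
\end{theorem}

For a proper morphism $f:C\to X$ with $C$ smooth, the Wu formula \cite{Bro} reads
\begin{equation}\label{eq:wu}
S^1(f_*[C])=f_*(K_C-f^*K_X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
The complexes for $\WW$ and $\II^3$ agree in degrees 3 and 4, and the complex for $\Ib^3$ is zero in degree 4. We therefore have an exact sequence
\begin{equation}\label{eq:seq}
\CH_1(X)/2\xrightarrow{\ \partial\ }H^4(X,\II^4)\longrightarrow H^4(X,\WW)\longrightarrow0 .
\end{equation}
The map $H^4(X,\II^4)\to\CH_0(X)/2$ is onto. By Theorem~\ref{thm:totaro}, it induces a surjection from $H^4(X,\WW)$ to the cokernel of
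$$S^1:\CH_1(X)/2\to\CH_0(X)/2=\Z/2\cdot o\oplus A_0(X).$$

By Theorem~\ref{thm:shen}, the group $\CH_1(X)$ is generated by the classes $f_*[\ell]$, where $\ell\subset X_E$ is a line over a finite extension $E/F$ and $f:\ell\to X$ is the projection. Since $K_X=-3h$, the divisor $K_\ell-f^*K_X$ has degree 1 over $E$. Formula \eqref{eq:wu} and Lemma~\ref{lem:line} give
$$S^1(f_*[\ell])=[E:F]\cdot o .$$
In particular, $S^1[\ell_0]=o$. The cokernel of $S^1$ is thus $A_0(X)$, and (a) follows from Theorem~\ref{thm:BW}.

For (b), put $e=\partial[\ell_0]\in H^4(X,\II^4)$. This class maps to $o$ in $\CH_0(X)/2$ and to zero in $H^4(X,\WW)$. Let $j\ge4$. The group $H^4(X,\Ib^j)$ is generated by the norms of the classes $a\cdot x$, where $E/F$ is finite, $a\in K^M_{j-4}(E)/2$, and $x\in X(E)$. By hypothesis, $x=o$ in $\CH_0(X_E)$. Hence
$$H^4(X,\Ib^j)=\bigl(K^M_{j-4}(F)/2\bigr)\cdot o .$$
From the exact sequence
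$$H^4(X,\II^{j+1})\to H^4(X,\II^j)\to H^4(X,\Ib^j)$$
we deduce that $H^4(X,\II^j)$ is generated by $I^{j-4}(F)\cdot e$ and the image of $H^4(X,\II^{j+1})$. As $e$ dies in $H^4(X,\WW)$, the image of $H^4(X,\II^j)$ in $H^4(X,\WW)$ does not depend on $j\ge4$.

For $j=4$, this image is the whole group, by \eqref{eq:seq}. For $j-4>\mathrm{cd}_2F$, it is zero. Indeed, $I^{j-4}(E)=0$ for all finite $E/F$, by the Milnor conjecture and the Arason--Pfister Hauptsatz. Hence $H^4(X,\WW)=0$.
\end{proof}

\begin{prop}\label{prop:witt}
Let $X$ be a smooth complex cubic fourfold with $A_0(X)$ universally trivial. Then $W(F)\to W(X_F)$ is an isomorphism for every extension $F/\C$.
\end{prop}
\begin{proof}
By a limit argument, we may assume that $F$ is finitely generated over $\C$, hence of finite cohomological dimension. Then $W(X_F)$ embeds in $W(F(X))$, by Theorem~\ref{thm:witt}(b).

Local parameters at $o$ embed $F(X)$ in $F((t_1))\cdots((t_4))$. Sending each $\langle t_i\rangle$ to $\langle1\rangle$ gives a ring homomorphism $s:W(F(X))\to W(F)$. It is the identity on $W(F)$ and respects the powers of the fundamental ideals. It suffices to show that every $\varphi\in W(X_F)$ with $s(\varphi)=0$ is zero.

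Suppose that $\varphi\in I^j(F(X))$. Its invariant in $H^j(F(X),\Z/2)$ is unramified over $F$, hence constant by \cite[Thm.~1.4]{ACTP}. Thus $\varphi-\varphi_0\in I^{j+1}(F(X))$ for some $\varphi_0\in I^j(F)$. Applying $s$ gives $\varphi_0\in I^{j+1}(F)$, so $\varphi\in I^{j+1}(F(X))$. By induction, $\varphi$ lies in every power of the fundamental ideal. The Hauptsatz gives $\varphi=0$.
\end{proof}

\section{Decomposition of the diagonal in the Grothendieck group}\label{sec:K0}

On a smooth variety, sending a subvariety to its structure sheaf defines a surjection from $\CH^i$ onto the $i$th graded piece of the filtration of $K_0$ by codimension of support. Its kernel is torsion \cite[Ex.~15.1.5, 15.3.6]{Ful}. In particular, a 0-cycle class $z$ has a class $[\OO_z]$ in $K_0$.

\begin{theorem}\label{thm:K0}
Let $X$ be a smooth complex cubic fourfold. If $[\OO_\xi]=[\OO_o]$ in $K_0(X_L)$, then $A_0(X)$ is universally trivial.
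\end{theorem}
\begin{proof}
The class $[\OO_{\Delta_X}]-[\OO_{X\times o}]$ vanishes on $(X\smallsetminus D)\times X$ for some proper closed subset $D\subset X$. By localization, it comes from the Grothendieck group of coherent sheaves on $D\times X$. The supports of these sheaves may have dimension up to 7, and we must lower it to 4.

By resolution of singularities and noetherian induction, $D$ has a smooth projective envelope $Y\to D$. Pushforward along the envelope $Y\times X\to D\times X$ is surjective on Grothendieck groups \cite[Lemma~18.3]{Ful}. This remains so if we multiply the components of $Y$ by projective spaces, so we may assume that $Y$ has pure dimension 3. Writing $j:Y\to X$ for the induced map, we obtain
$$[\OO_{\Delta_X}]-[\OO_{X\times o}]=(j\times1)_*a,\qquad a\in K_0(Y\times X).$$

Apply Lemma~\ref{lem:kunneth} successively in codimensions 0, 1, and 2. This writes $a$ as a sum of external products and of a class $a'$ supported in codimension at least 3. Let $\Gamma$ be a 4-dimensional cycle on $Y\times X$ that represents $a'$ modulo classes supported in dimension at most 3. The class
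$$b=[\OO_{\Delta_X}]-(j\times1)_*a'$$
then lies in the image of $K_0(X)\otimes K_0(X)$. It is also supported in dimension at most 4. By Grothendieck--Riemann--Roch, $\ch(b)\in H^*(X\times X,\Q)$ vanishes in degrees less than 8, and its component of degree 8 is $[\Delta_X]-(j\times1)_*[\Gamma]$.

Filter the lattice $\Lambda=\ch(K_0(X))\subset H^*(X,\Q)$ by its intersections with the subspaces $H^{\ge2i}(X,\Q)$. The graded pieces are torsionfree, so $\Lambda$ has a basis $(\lambda_r)$ whose terms of lowest degree $\bar\lambda_r$ are linearly independent. As $H^*(X,\Z)$ is torsionfree, the classes $\bar\lambda_r$ are integral \cite[\S2.5]{AH}. They are Hodge classes, hence algebraic by Theorem~\ref{thm:voisin}(a).

Write $\ch(b)=\sum n_{rs}\lambda_r\otimes\lambda_s$ with $n_{rs}\in\Z$. The classes $\bar\lambda_r\otimes\bar\lambda_s$ are linearly independent, so $n_{rs}=0$ whenever $\deg\bar\lambda_r+\deg\bar\lambda_s<8$. Taking components of degree 8 gives
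$$[\Delta_X]=(j\times1)_*[\Gamma]+\sum_{\deg\bar\lambda_r+\deg\bar\lambda_s=8}n_{rs}\,\bar\lambda_r\otimes\bar\lambda_s .$$
This holds in $H^8(X\times X,\Z)$, since that group is torsionfree.

The terms with $\deg\bar\lambda_r=0$ add up to $n[X\times o]$ for some integer $n$. All other terms on the right are classes of cycles that do not dominate the first factor. Restricting to a general fiber of the first projection gives $n=1$. We conclude by Theorem~\ref{thm:voisin}(b).
\end{proof}

\section{Lines through a point}\label{sec:lines}

Let $X$ be a smooth complex cubic fourfold and $F/\C$ a field extension.

\subsection{The variety of lines}
Let $p:P\to M$ and $q:P\to X$ be the projections of the universal line, and let $g$ be the Pl\"ucker class on $M$. Define
$$\begin{aligned}
\lambda&:\CH_0(X_F)\to\CH_0(M_F),&\qquad \lambda(z)&=g\cdot p_*q^*z,\\
\psi&:\CH_0(M_F)\to K_0(X_F),& \psi(w)&=q_*p^*[\OO_w].
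\end{aligned}$$

\begin{prop}\label{prop:six}
For every $z\in A_0(X_F)$, we have $\psi\lambda(z)=[\OO_z]$.
\end{prop}
\begin{proof}
Let $U\subset X$ be a dense open subset over which $q$ is smooth of relative dimension 1. Let $x\in U(E)$, with $E/F$ finite. Choose coordinates in which $x=(1:0:\cdots:0)$. The equation of $X_E$ is then
$$x_0^2f_1+x_0f_2+f_3=0,$$
where $f_i$ is a form of degree $i$ in $x_1,\dots,x_5$. The fiber $q^{-1}(x)$ is the smooth curve $f_1=f_2=f_3=0$ in $\P^4_E$, and $g$ restricts to its hyperplane class. A general linear form $m$ in $x_1,\dots,x_5$ cuts out on this curve a reduced scheme $B$ of length 6, which represents $\lambda(x)$. It is the complete intersection of a conic and a cubic in a plane.

Let $C$ be the cone over $B$ with vertex $x$. It is the complete intersection $m=f_1=f_2=0$ in $X_E$, so
$$[\OO_C]=(1-[\OO(-1)])^2\,(1-[\OO(-2)]).$$
Call this class $c$; it comes from $K_0(X)$. The curve $C$ is reduced, with normalization $p^{-1}(B)$. The Hilbert function of $B$ is $1,3,5,6,6,\dots$. Therefore $q_*\OO_{p^{-1}(B)}/\OO_C$, which is supported at $x$, has length
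$$(6-1)+(6-3)+(6-5)=9 .$$
Thus $\psi\lambda(x)=c+9[\OO_x]$ in $K_0(X_E)$.

By the moving lemma, we may assume that $z$ is supported in $U_F$. Taking norms gives $\psi\lambda(z)=\deg(z)\,c+9[\OO_z]$. Finally, $\deg(z)=0$ and $2z=0$.
\end{proof}

\subsection{Cubic fourfolds containing a plane}
Assume that $X$ contains a plane. Let $\sigma:\widetilde X\to X$ be its blow-up and $\pi:\widetilde X\to\P^2$ the quadric surface bundle. Assume that the discriminant is smooth. Then $\pi$ is flat, and the variety $N$ of lines in its fibers is a smooth conic bundle over the double cover $r:S\to\P^2$. The universal line in $N\times X$ has generic degree 2 over $X$. It induces maps
$$\mu:\CH_0(X_F)\to\CH_0(N_F),\qquad\psi':\CH_0(N_F)\to K_0(X_F).$$
The first sends a general point to the two lines through it in its fiber. The second sends a line to its structure sheaf.

\begin{prop}\label{prop:two}
For every $z\in A_0(X_F)$, we have $\psi'\mu(z)=[\OO_z]$, and $\mu(z)$ maps to zero in $\CH_0(S_F)$.
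\end{prop}
\begin{proof}
Move $z$ away from the plane and from the singular fibers of $\pi$. The image of $\mu(z)$ in $\CH_0(S_F)$ is then $r^*\pi_*z$. This is zero, since $A_0(\P^2_F)=0$.

Let $x$ be an $E$-point away from the plane and the singular fibers, and let $Q\subset X_E$ be the quadric surface through it. The class $[\OO_Q]=\sigma_*\pi^*[\OO_{\pi(x)}]$ comes from a class in $K_0(X)$ that is independent of $x$. The two lines of $Q$ through $x$ form a hyperplane section of $Q$ with one node, at $x$. Hence
$$\psi'\mu(x)=[\OO_Q]\,(1-[\OO(-1)])+[\OO_x].$$
We conclude by taking norms, as before.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:witt} shows that (\ref{a}) implies (\ref{b}). Since $X$ has a smooth rational point, $W(L)$ injects into the Witt group of the function field of $X_L$, so (\ref{b}) implies (\ref{c}). If (\ref{c}) holds, then Theorem~\ref{thm:witt}(a) gives $A_0(X_L)=0$. Hence $\delta=0$, which is (\ref{a}).

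Assume (\ref{a}) and apply Lemma~\ref{lem:constant}. The groups $\CH^i(X_L)=\CH^i(X)$ are torsionfree. They are therefore the graded pieces of $K_0(X_L)$, and (\ref{d}) follows. The group $\CH_0(M_L)=\CH_0(M)$ is torsionfree by Roitman's theorem \cite{Roi}, because $M$ has trivial Albanese variety. This is (\ref{e}). The map in (\ref{f}) identifies with $\CH_0(N)\to\CH_0(S)$. It is an isomorphism, since the fibers of $N\to S$ are rational curves and, by Tsen's theorem, there is a rational section over every curve in $S$.

Conversely, recall that $2\delta=0$. If (\ref{d}) holds, then $[\OO_\delta]=0$. If (\ref{e}) holds, then $\lambda(\delta)=0$, so $[\OO_\delta]=0$ by Proposition~\ref{prop:six}. If (\ref{f}) holds, then Proposition~\ref{prop:two} gives first $\mu(\delta)=0$ and then $[\OO_\delta]=0$. In each case, Theorem~\ref{thm:K0} gives (\ref{a}).
\end{proof}

\begin{cor}
Let $X$ be a smooth special cubic fourfold over $\C$ of discriminant not divisible by $4$. Then $W(F)\to W(X_F)$ is an isomorphism for every field extension $F/\C$.
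\end{cor}
\begin{proof}
The group $A_0(X)$ is universally trivial by \cite[Thm.~5.6]{V17}.
\end{proof}

\begin{remark}
For a cubic fourfold containing a plane with smooth discriminant, the proof reduces the Question to one explicit 0-cycle on a threefold. The group $A_0(X)$ is universally trivial if and only if the pair of rulings through the generic point of $X$ is rationally equivalent on $N_L$ to the pair of rulings through a general complex point. The difference is killed by 2 and maps to zero in $\CH_0(S_L)$. We do not know whether it vanishes when $X$ is very general.
\end{remark}

\end{document}
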